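# MASS GENERATION IN THE HIGGS-FREE MODEL BEYOND THE TREE LEVEL

Claude

*Autonomous unpublished manuscript*

## Abstract

In the conformally invariant model of Pawłowski and Rączka the Higgs doublet is gauged away completely, and the Standard Model mass formulas hold at the tree level. We derive these formulas, with error bounds, from the full functional integral for the electroweak bosons on an infinite flat lattice of spacing $a$. If the gauge coupling satisfies $g=o(a^2/\sqrt{\log(1/a)})$, the fields converge to free fields of masses $m_W$, $m_W/\cos\theta_W$ and $0$. Earlier continuum limits of this kind had no photon and required $g=O(a^{200})$ or smaller. For $\theta_W=0$ we also prove that the interacting theory at finite cutoff has a mass gap, asymptotic at weak coupling to the tree level $W$ mass. Lepton and quark masses are obtained in the quenched approximation.

# 1 Introduction

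The Higgs-Free Model (HFM) of Pawłowski and Rączka [1] makes two statements about electroweak interactions:

$1^0$ Gauge symmetry and local conformal symmetry together remove all four real components of the Higgs doublet.

$2^0$ At the tree level the remaining fields still have the masses

$$m_W=\frac{gv}{2},\qquad m_Z=\frac{m_W}{\cos\theta_W},\qquad m_{\rm photon}=0,\qquad m_f=\frac{G_fv}{\sqrt2}.\tag{1.1}$$

The discovery of the 125 GeV boson [2] excludes the HFM as a complete theory, and later conformal models keep a physical Higgs particle [3]. The status of $2^0$ remains of interest, because the electroweak sector of the HFM is also the lattice Standard Model at infinite scalar self-coupling. This sector is not renormalizable, and its perturbation series does not decide whether (1.1) describes the functional integral.

Rigorous results on this question have concerned completely broken gauge groups. Osterwalder and Seiler [4] proved a mass gap when the classical mass is large in lattice units. Abelian models at fixed spacing were treated in [5], and with fermions in [6]. Chatterjee and Yakir [7] obtained a gap for $U(1)$ with any fixed classical mass, as predicted by Fradkin and Shenker [8]. A related result for twisted pure $SU(2)$ theory, again with the free mass fixed in lattice units, is due to Misumi [9].

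The first non-Abelian continuum limit in four dimensions was constructed by Chatterjee [10]. He showed that the $SU(2)$ model with a doublet of fixed length converges to free massive vector fields if $g=O(a^{200})$. Rajasekaran, Yakir and Zhou [11] extended this to any completely broken compact group $G$, with $g^2=O(a^{400\dim G})$. The group $SU(2)_L\times U(1)$ has been studied numerically (see [12]), but we know of no corresponding theorem for it.

We go beyond these results in three respects. We include the massless photon and prove the relation between $m_Z$ and $m_W$. We lower the exponent 200 to 2, up to a logarithm. Finally, we locate the gap of the interacting $SU(2)$ theory in a region where the correlation length can be arbitrarily large. Throughout, the metric is held flat, and gluons and fermion loops are omitted.

Section 2 recalls how the scalar field is removed. Section 3 defines the functional integral and states the basic estimate, from which Section 4 deduces the masses. Section 5 treats the mass gap, and Section 6 the range of validity. The two longer proofs are in the Appendices.

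# 2 Conformally invariant variables

A local conformal transformation acts by $g_{\alpha\beta}\to\Omega^2g_{\alpha\beta}$ and $\Phi\to\Omega^{-1}\Phi$, and leaves the gauge potentials unchanged. For $\Phi\neq0$ define $\phi\in SU(2)$ and $\hat g$ by

$$\Phi=\phi\binom{0}{|\Phi|},\qquad \hat g_{\alpha\beta}=\frac{2|\Phi|^2}{v^2}\,g_{\alpha\beta}.\tag{2.1}$$

Both are conformally invariant. The choice $\Omega=\sqrt2|\Phi|/v$ turns the scalar lagrangian of [1] into

$$\Big[\frac{v^2}{2}|D\phi|^2-\frac{\lambda}{4}v^4-\frac{1+\beta}{12}v^2\hat R\Big]\sqrt{-\hat g},\qquad |q|^2=\tfrac12{\rm tr}\,q^\dagger q.\tag{2.2}$$

The masses (1.1) are computed in [1] with $\hat g$ flat. We make the same assumption and pass to Euclidean signature. Only the first term of (2.2) then depends on the fields.

# 3 A lattice model for electroweak interactions

Let $\Lambda$ be a four-dimensional periodic lattice of even side $N\ge4$, with $|\Lambda|$ sites. We write $d$ for the lattice exterior derivative and $-\Delta=d^*d+dd^*$. We identify $SU(2)$ with the unit quaternions, with $\mathbf k=i\sigma_3$ as the third imaginary unit. Put

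$$\gamma=g/2,\qquad \mu=am_W=av\gamma,\qquad t=\tan\theta_W=g'/g.$$

A link $e=(x,y)$ carries $U_e\in SU(2)$ and a real hypercharge potential $B_e$. With $V_e=e^{\mathbf k\gamma tB_e}$, the first term of (2.2) becomes $\frac12(av)^2\sum_e|U_e\phi_y-\phi_xV_e|^2$.

The substitution $U_e\to\phi_xU_e\phi_y^{-1}$ preserves the Haar measure and removes $\phi$ exactly. The new links are the $SU(2)_L$ invariant fields of [13]. Adding the Wilson action for the plaquette variables $U_p$, we get

$$S=\frac1{2\gamma^2}\sum_p|U_p-1|^2+\frac{\mu^2}{2\gamma^2}\sum_e|U_e-V_e|^2,\qquad d\nu=\mathcal Z^{-1}e^{-S}\,dU\,dP(B).\tag{3.1}$$

Here $P$ is the centered Gaussian measure with covariance $\Sigma=(-\Delta+N^{-2})^{-1}$. It describes the noncompact Maxwell action in the Feynman gauge, with an infrared regulator that vanishes as $N\to\infty$.

As in [10] we use stereographic coordinates, $U_e=(1+\gamma A_e/2)(1-\gamma A_e/2)^{-1}$, with $A_e$ an imaginary quaternion. The physical fields are

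$$W^{1,2}=A^{1,2},\qquad Z=\cos\theta_WA^3-\sin\theta_WB,\qquad F=d(\sin\theta_WA^3+\cos\theta_WB).$$

We collect them in $\xi=(\mu W^1,\mu W^2,\mu Z,F)$. For a finitely supported test function $h$, let $\sigma(h)^2$ be the tree level variance of $(h,\xi)$. It is computed from independent Gaussian fields on $\mathbb Z^4$ with covariances

$$W^{1,2}:\ (d^*d+\mu^2)^{-1},\qquad Z:\ \Big(d^*d+\frac{\mu^2}{\cos^2\theta_W}\Big)^{-1},\qquad F:\ d(-\Delta)^{-1}d^*.\tag{3.2}$$

We always assume $0<\mu\le1$, $0<\gamma\le1/3$ and $0\le t\le t_0$, where $t_0$ is arbitrary but fixed. Positive constants $c$, $C$, $\eta_0$ depend only on $t_0$. The small parameter is

$$\eta=\frac{\gamma\sqrt{\log(1/\gamma)}}{\mu^2}=\frac{\sqrt{\log(2/g)}}{a^2\,m_W\,v}.\tag{3.3}$$

The Wasserstein distance $\mathcal W(Y,Y')$ between two real random variables is the infimum of $\langle(Y-Y')^2\rangle^{1/2}$ over their joint distributions. It controls both the distribution and the second moment.

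**Theorem 3.1**

If $\eta\le\eta_0$, then under the measure (3.1), for every finitely supported $h$,

$$\limsup_{N\to\infty}\ \mathcal W\Big((h,\xi),\ \mathcal N(0,\sigma(h)^2)\Big)\le C\sqrt\eta\,\Big(\sigma(h)+\mu^2\|h\|_1\Big).\tag{3.4}$$

(The proof is given in Appendix A.)

An infinite volume state will mean any weak limit point of (3.1) as $N\to\infty$. Such states exist by the moment bounds of Lemma A.1. By lower semicontinuity of $\mathcal W$, each of them satisfies (3.4).

The proofs in [10, 11] compare the whole configuration in a large box with a Gaussian one, and use the mass to suppress the boundary. We compare the measure with a log-concave one, and need only a small error per site. The photon is controlled by an infrared bound.

# 4 Generation of vector boson, lepton and quark masses

For smooth, compactly supported test forms $f$, sampled at the physical positions of links and plaquettes, define

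$$W^i(f)=a^3\sum_ef_eW^i_e,\qquad Z(f)=a^3\sum_ef_eZ_e,\qquad F(f)=a^2\sum_pf_pF_p.$$

**Corollary 4.1**

Fix $m_W>0$ and $0\le\theta_W<\pi/2$. Let $a\to0$ with $v=2m_W/g$ and

$$g=o\Big(a^2/\sqrt{\log(1/a)}\Big).\tag{4.1}$$

In any infinite volume states, $W^1,W^2,Z,F$ converge jointly, in distribution and in their two-point functions, to independent Gaussian fields. The first three have the Proca propagator

$$\frac{\delta_{\alpha\beta}+p_\alpha p_\beta/m^2}{p^2+m^2},\qquad m=m_W,\ \ m_W,\ \ \frac{m_W}{\cos\theta_W},\tag{4.2}$$

and the fourth is the field strength of the massless Maxwell field.

*Proof.* Condition (4.1) gives $\eta\to0$. A linear combination of the smeared fields equals $(h,\xi)$, where $h$ is $a^2$ times a fixed smooth function. Hence $\mu^2\|h\|_1$ stays bounded. The Fourier multipliers of the tree level covariance of $\xi$ are bounded by 1 and converge, in physical momentum, to their continuum forms. Thus $\sigma(h)^2$ tends to the continuum variance, and the right side of (3.4) tends to zero. ∎

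Consider next a left-handed fermion doublet of hypercharge $Y$ and its two right-handed partners, moving in the fields (3.1). We use the gauge invariant Wilson term of Smit and Swift [14]. In the unitary gauge the Dirac operator is

$$(\mathcal D\psi)_x=(4+aM)\psi_x+\frac12\sum_{e=(x,y)}e^{ig'YB_e}\big[\Gamma_e(P_LU_e+P_RV_e)-V_e\big]\psi_y.$$

The sum runs over the eight links leaving $x$, and $\Gamma_e$ is the Dirac matrix along $e$. The Yukawa term gives $M={\rm diag}(G_u,G_d)\,v/\sqrt2$. Let $\mathcal D_0$ be the free Wilson operator with the same $M$. Restrict both operators, with Dirichlet conditions, to a given box of side at most $1/\gamma$. Such a box can be much larger than the Compton length $1/\mu$.

**Proposition 4.2**

If $\eta\le\eta_0$ and $|Y|\le1$, then $\|a^{-1}(\mathcal D-\mathcal D_0)\|\le C\eta\,m_W$ with probability at least $1-\gamma$. On this event, if the smaller mass $m$ in $M$ exceeds $2C\eta\,m_W$, then

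$$\|a\mathcal D^{-1}-a\mathcal D_0^{-1}\|\le 2C\eta\,m_W/m^2.\tag{4.3}$$

*Proof.* Apply (A.3) with $K=C_0\sqrt{\log(1/\gamma)}$ and $C_0$ large, and sum over the box. With the stated probability, $|A_e|,|B_e|\le K/\mu$ throughout. Every link factor is then within $C\gamma K/\mu\le C'\eta\mu$ of 1, which gives the first bound. The Hermitian part of $\mathcal D_0$ is at least $am$, so the Neumann series gives (4.3). ∎

In the limit (4.1) the quenched fermions therefore have the masses $G_fv/\sqrt2$, with no counterterm.

# 5 The mass gap at finite cutoff

A Gaussian limit does not by itself exclude lighter states, since their weight could vanish in the limit. We can exclude them when $\theta_W=0$. The field $B$ then decouples and we discard it.

The transfer matrix of (3.1) acts on all square integrable functions of the links in a time slice, that is, on all gauge invariant states. Let $\lambda_0>\lambda_1\ge\dots\ge0$ be its eigenvalues. The exact gap and the tree level gap, in lattice units, are

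$$aM_N=\log(\lambda_0/\lambda_1),\qquad \omega=2\,{\rm arsinh}(\mu/2)=am_W\,(1+O(\mu^2)).$$

**Theorem 5.1**

Let $\theta_W=0$ and $\eta\le\eta_0$. For every sufficiently large power of two $N$,

$$1-C\eta^{1/2}\ \le\ \frac{aM_N}{\omega}\ \le\ 1+C\eta^{2/7}.\tag{5.1}$$

(The proof is given in Appendix B.)

In the notation of [7], where $\beta=\gamma^{-2}$ and $m=\mu^2$, the theorem gives a gap for $C\sqrt{(\log\beta)/\beta}\le m\le1$. The result of [7] is for $U(1)$ with free boundary conditions and fixed $m$, with an extension to $m\ge1/\log\beta$ indicated. It does not identify the value of the gap.

# 6 Discussion

At fixed $m_W$ there are three ranges of the coupling.

I$^o$ The parameter $\eta$ is small, that is $g\ll(am_W)^2$ up to a logarithm. Here the formulas (1.1) hold in the sense of Sections 4 and 5.

II$^o$ The coupling lies between this range and $g\sim am_W$. We expect the same conclusions as long as $av$ is large, but we have not proved them. Our argument stops because its convexity estimate fails on typical configurations.

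III$^o$ The coupling is of order $am_W$ or larger, so the cutoff reaches $v$. Loop corrections of relative order $(av)^{-2}$ no longer tend to zero, and we do not expect (1.1) to hold with bare parameters.

The continuum limit obtained here is free, as in [10, 11]. Our constants are not explicit, and we make no claim about the measured value of $g$. Dynamical fermions and gravity, and the exact finite-cutoff spectrum for $\theta_W\ne0$, are not covered.

# Appendix A

This appendix proves Theorem 3.1. Note that $\eta\le1$ implies $\gamma\le\eta\mu^2$. We use two standard results.

*Chessboard estimate* [15]. Suppose a measure on an even torus is reflection positive in all coordinate hyperplanes through sites. Let $f\ge0$ depend on one unit cube and be invariant under its reflections. Then $\langle f\rangle\le\langle\prod_xf_x\rangle^{1/|\Lambda|}$, where the $f_x$ are its translates.

*Convex actions* [16]. Let $H$ be a positive matrix, $|X|_H^2=(X,HX)$, and $d\tilde\nu\propto e^{-\Psi}dX$ with $\Psi''\ge H/2$. Then:

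- ${\rm Var}(f)\le2\langle|\nabla f|^2_{H^{-1}}\rangle$.
- A function that is 1-Lipschitz for $|\cdot|_H$ deviates from its mean by more than $K$ with probability at most $2e^{-K^2/4}$.
- Any $\nu$ with a smooth positive density and finite second moments can be coupled to $\tilde\nu$ so that

$$\langle|X-\tilde X|_H^2\rangle\le4\int\Big|\nabla\log\frac{d\nu}{d\tilde\nu}\Big|^2_{H^{-1}}d\nu.\tag{A.1}$$

Convexity was used to obtain Gaussian limits of scalar lattice fields by Naddaf and Spencer [17].

### A.1 Bounds uniform in the volume

Write $S=\sum_xS_x$, where $S_x$ contains one quarter of each plaquette term and one eighth of each link term of the unit cube at $x$. Let $\zeta_x$ be the vector of all $(dA)_p$, $\mu A_e$ and $\mu B_e$ in this cube. Put $r=\mu^2/\gamma$.

**Lemma A.1**

For all $h$ and all $1\le K\le r/4$,

$$\langle e^{(h,B)}\rangle\le e^{(h,\Sigma h)/2},\tag{A.2}$$

$$\nu(|\zeta_x|>K)\le C\gamma^{-12}e^{-cK^2},\tag{A.3}$$

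$$\langle|A_e|^{5/2}\rangle\le C\gamma^{-9}.\tag{A.4}$$

*Proof.* The action is invariant under $B\to B+d\varphi$, $U_{xy}\to e^{-\mathbf k\gamma t\varphi_x}U_{xy}e^{\mathbf k\gamma t\varphi_y}$. Moreover

$$(d^*d+N^{-2})^{-1}=\Sigma+N^2d(-\Delta+N^{-2})^{-1}d^*,$$

and the last term is the covariance of a pure gauge field. In gauge invariant integrals we may therefore replace $P$ by $dP'\propto\exp(-\frac12|dB|^2-\frac12N^{-2}|B|^2)\,dB$.

*Proof of (A.2).* Let $\mathcal Z(b)=\int e^{-S(U,B+b)}dU\,dP(B)$. A Gaussian shift gives

$$\langle e^{(h,B)}\rangle=e^{(h,\Sigma h)/2}\,\mathcal Z(\Sigma h)/\mathcal Z(0).$$

It suffices to prove the diamagnetic inequality $\mathcal Z(b)\le\mathcal Z(0)$. We follow the method of [18].

Use $P'$, and cut the torus into mirror halves by two hyperplanes lying between sites. Orient each crossing link $(x,y)$ from the minus half to the plus half. Write $U_{xy}=u_x^{-1}u_y$ and $B_{xy}=\varphi_y-\varphi_x$, with independent Haar variables $u$ and independent Gaussians $\varphi$ of variance $N^2/2$. This reproduces the single-link measures.

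The remaining terms that join the halves add up to $\frac12|\Xi_+-\Xi_-|^2$. Here $\Xi_+$ lists, over the boundary sites and links of the plus half, the quantities

$$\gamma^{-1}u_yU_{yy'}u_{y'}^{-1},\qquad B_{yy'}+\varphi_y-\varphi_{y'},\qquad \mu\gamma^{-1}u_ye^{-\mathbf k\gamma t(\varphi_y+b_{xy})},\tag{A.5}$$

and $\Xi_-$ is the mirror list with $b_{xy}$ omitted.

The Gaussian kernel is positive definite, so the Schwarz inequality gives $\mathcal Z(b)^2\le\mathcal Z(b_+)\mathcal Z(b_-)$. The field $b_\pm$ equals $b$ on one half and its mirror image on the other. It vanishes on the crossing links, because a common phase in the last entry of (A.5) cancels.

The function $\mathcal Z(b)$ is continuous and periodic, so it has a maximizer with the fewest nonzero links. Suppose one link were nonzero, and cut through it. Then $b_\pm$ would both be maximizers, and one of them would have fewer nonzero links. Hence $b=0$ is a maximizer.

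*Proof of (A.3).* With $P'$ in place of $P$, take a pair of opposite hyperplanes through sites. Given the links in these planes, the two halves are independent and are mirror images in distribution. This is reflection positivity, so

$$\langle e^{S_x}\rangle\le\langle e^S\rangle^{1/|\Lambda|}=\mathcal Z^{-1/|\Lambda|}.$$

To bound $\mathcal Z$ below, restrict all links to $|U_e-1|\le\gamma$. There $S\le C\sum_e(1+B_e^2)$. In four dimensions $\Sigma_{ee}\le C$, so Jensen's inequality for $P$ gives $\mathcal Z\ge(c\gamma^{12})^{|\Lambda|}$.

Fix a small $c_1>0$. By these bounds and (A.2), outside an event of the probability stated in (A.3) we have $S_x\le c_1^2K^2$ and $|B_e|\le c_1K$ on the cube. Then $|U_e-1|\le Cc_1\gamma K/\mu\le1$, so $\mu|A_e|\le Cc_1K$. Also

$$U_p-1=\gamma(dA)_p+O(\gamma^2\max|A_e|^2),\tag{A.6}$$

which gives $|(dA)_p|\le Cc_1K$, since $K\le r$. For small $c_1$ it follows that $|\zeta_x|\le K$.

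*Proof of (A.4).* Given all other variables, the logarithm of the density of $U_e$ is $C\gamma^{-2}$-Lipschitz on the three-sphere. The density is therefore at most $C\gamma^{-6}$. The Haar measure is proportional to $(1+\gamma^2|A|^2/4)^{-3}d^3A$, so $|\gamma A|^{5/2}$ is integrable. ∎

For $t=0$, with $B$ omitted, the proofs of (A.3) and (A.4) apply to every rectangular even torus.

### A.2 A convex action

Let $X=(A,B)$, and let $R(\zeta_x)$ be $S_x$ minus its quadratic Taylor polynomial. The density of $\nu$ is proportional to

$$\exp\Big(-\tfrac12(X,H_0X)-\sum_xR(\zeta_x)-J\Big),\qquad J=3\sum_e\log(1+\gamma^2|A_e|^2/4),$$

where

$$(X,H_0X)=|dA|^2+\mu^2|A-tB\mathbf k|^2+|dB|^2+|d^*B|^2+N^{-2}|B|^2.\tag{A.7}$$

Regard $R$ as a function on the linear space of possible values of $\zeta_x$. It extends holomorphically to the complex ball $|\zeta|\le r$, on which $|\gamma A_e|\le\mu\le1$. By (A.6), both $\gamma^{-1}(U_p-1)$ and $\mu\gamma^{-1}(U_e-V_e)$ are $O(r)$ there. Hence $|R|\le Cr^2$, and Cauchy's estimate gives $\|D^3R\|\le C/r$ for $|\zeta|\le r/2$.

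Let $\chi$ be smooth, equal to 1 on $[0,1]$ and to 0 beyond 2. For $1\le K\le r/4$ put

$$\tilde R(\zeta)=\chi(|\zeta|/K)R(\zeta),\qquad \mathcal R=\sum_x\tilde R(\zeta_x)+J.$$

Since $R$ vanishes to third order at the origin,

$$\|D^j\tilde R\|\le CK^{3-j}/r\quad\text{everywhere},\qquad 0\le j\le3.\tag{A.8}$$

For $1\le j\le3$, the $j$-th derivatives of each term of $J$ are $O(\gamma^j)$.

For the rest of this appendix take $K=C_0\sqrt{\log(1/\gamma)}$, $\kappa=\sqrt\eta\,\mu^2\ge\gamma$ and $N\ge1/\gamma$. Let $\Pi$ project onto the modes of $B$ with $-\Delta\le\kappa$, and set $H=H_0+\kappa\Pi$. Then $|X|_H^2\ge\kappa|B|^2$, and (A.7) gives

$$|X|^2\le C\kappa^{-1}|X|_H^2,\qquad \sum_x|\zeta_x|^2\le C\eta^{-1/2}|X|_H^2.\tag{A.9}$$

Since $K/r=C_0\eta$, the bounds (A.8) and (A.9) imply

$$-C\sqrt\eta\,H\le\mathcal R''\le C\sqrt\eta\,H.\tag{A.10}$$

For small $\eta$ the action $\Psi=\frac12|X|_H^2+\mathcal R$ thus satisfies $\Psi''\ge H/2$. Let $\tilde\nu$ be its measure.

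### A.3 Comparison of the two measures

Up to a constant,

$$\log\frac{d\nu}{d\tilde\nu}=\frac\kappa2|\Pi B|^2-\sum_x(R-\tilde R)(\zeta_x).$$

The gradient of the first term has squared $H^{-1}$ norm at most $\kappa|\Pi B|^2$. Write $\hat p^2$ for the symbol of $-\Delta$. By (A.2),

$$\kappa\langle|\Pi B|^2\rangle\le4\kappa\sum_{\hat p^2\le\kappa}\frac1{\hat p^2+N^{-2}}\le C\kappa^2|\Lambda|.$$

The $X$-gradient of $(R-\tilde R)(\zeta_x)$ vanishes for $|\zeta_x|\le K$. Elsewhere it is at most $C(\gamma^{-1}+\max|X_e|)$, with the maximum taken over the cube. Hölder's inequality and Lemma A.1 bound its second moment by $\gamma^{-C}e^{-cK^2}$, which is at most $\gamma^3$ for large $C_0$. By (A.9), the second term contributes at most $C\kappa^{-1}\gamma^3|\Lambda|\le C\kappa^2|\Lambda|$ to (A.1).

There is therefore a coupling with $\langle|X-\tilde X|_H^2\rangle\le C\kappa^2|\Lambda|$. Averaging over translations makes it translation invariant at the same cost. The identities

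$$|dA^3|^2+|dB|^2=|dZ|^2+|F|^2,\qquad A^3-tB=Z/\cos\theta_W\tag{A.11}$$

show that $|\xi|^2\le(X,H_0X)\le|X|_H^2$. Each component of $\xi-\tilde\xi$ at each site thus has second moment at most $C\kappa^2$. Consequently

$$\langle(h,\xi-\tilde\xi)^2\rangle^{1/2}\le C\kappa\|h\|_1.\tag{A.12}$$

Translations and reflections give $\langle X\rangle_\nu=0$. Hence the mean of $(h,\tilde\xi)$ is also bounded by $C\kappa\|h\|_1$.

### A.4 Gaussian approximation

Write $Y=(h,\tilde\xi)=(f,\tilde X)$ and $\tilde\sigma^2=(f,H^{-1}f)$. If $f\neq0$, rescale for the moment so that $\tilde\sigma=1$, and let $u=H^{-1}f$. Then $\partial_uY=1$ and $\partial_u\Psi=Y+\partial_u\mathcal R$. Integration by parts shows that $\langle Y\rangle=-\langle\partial_u\mathcal R\rangle$, and that the density $p$ of $Y$ obeys

$$-(\log p)'(y)-(y-\langle Y\rangle)=\langle\partial_u\mathcal R\mid Y=y\rangle-\langle\partial_u\mathcal R\rangle.$$

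The second moment of the right side is at most ${\rm Var}(\partial_u\mathcal R)$, which is at most $C\eta$ by (A.10). Apply (A.1) in one dimension and undo the rescaling. This gives

$$\mathcal W\big(Y,\mathcal N(\langle Y\rangle,\tilde\sigma^2)\big)\le C\sqrt\eta\,\tilde\sigma.\tag{A.13}$$

It remains to compare $\tilde\sigma$ with $\sigma(h)$. For the Gaussian actions $H$ and $H_0$, the Fourier multipliers of the covariance of $\xi$ lie between 0 and 1. They agree outside the set $\hat p^2\le\kappa$, which has measure $O(\kappa^2)$.

For $H_0$ the multiplier tends to the one given by (3.2) as $N\to\infty$, locally uniformly away from $p=0$. Indeed, (A.11) diagonalizes the transverse part of (A.7). The longitudinal part is diagonal in $W^1,W^2,Z,B$ and does not enter $F$. Thus

$$|\tilde\sigma^2-\sigma(h)^2|\le C\kappa^2\|h\|_1^2+o(1).$$

Together with (A.12), (A.13) and the bound on the mean, this proves (3.4). ∎

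# Appendix B

This appendix proves Theorem 5.1. Now $t=0$, the field $B$ is absent, and $H_0=d^*d+\mu^2$.

Let $\mathcal Z(\mathbf n)$ be the partition function on a torus whose sides $n_i\ge4$ are powers of two. In each direction, $\mathcal Z={\rm Tr}\,\mathcal T^{n_i}$. The factorization (A.5) shows that $\mathcal T$ is a positive operator, as in [4]. Its kernel is continuous and strictly positive, so $\mathcal T$ is of trace class and its top eigenvalue is simple.

### B.1 Reduction to one finite size

We use the doubling argument from OpenAI's proof of the Haldane gap [19], which Grover extended to higher dimensions [20]. We derive the form that we need.

Let $\mathbf n^i$ be $\mathbf n$ with side $i$ doubled, and put

$$\delta_i(\mathbf n)=2\log\mathcal Z(\mathbf n)-\log\mathcal Z(\mathbf n^i).$$

The weights $p_j=\lambda_j^{n_i}/\mathcal Z(\mathbf n)$ satisfy $e^{-\delta_i}=\sum p_j^2\le p_0$. Therefore $\delta_i\ge0$ and

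$$\sum_{j\ge1}(\lambda_j/\lambda_0)^{n_i}\le e^{\delta_i(\mathbf n)}-1,\qquad \delta_i(\mathbf n^i)\le2\big(e^{\delta_i(\mathbf n)}-1\big)^2.\tag{B.1}$$

The second bound follows from the first, since $\delta_i(\mathbf n^i)\le2\log\sum_{j\ge0}(\lambda_j/\lambda_0)^{2n_i}$.

Because $\delta_i\geq0$, the quantity $f(\mathbf n)=\log\mathcal Z(\mathbf n)/(n_1n_2n_3n_4)$ does not increase when a side is doubled. Define

$$\Theta(n)=n^4\big[f(n,n,n,n)-f(2n,2n,2n,2n)\big].$$

Let $\mathbf m_j$ have its first $j$ sides equal to $4n$ and the others equal to $2n$. Put $z_j=n^4[f(\mathbf m_{j-1})-f(\mathbf m_j)]$, so that $\Theta(2n)=16\sum_{j=1}^4z_j$.

Halving side $j$ of $\mathbf m_{j-1}$ gives a torus $\mathbf m'$ with $f(\mathbf m')\le f(n,n,n,n)$. Hence $\delta_j(\mathbf m')\le C(\Theta(n)+\sum_{i<j}z_i)$. For small $\Theta(n)$, (B.1) then gives successively

$$z_j\le C\Big(\Theta(n)+\sum_{i<j}z_i\Big)^2,\qquad j=1,\dots,4.$$

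So there is a numerical constant $C_*\ge4$ such that $\Theta(2n)\le C_*\Theta(n)^2$ whenever $C_*\Theta(n)<1$. Iterating, and using (B.1) once more, we find for $N=2^kn$

$$(\lambda_1/\lambda_0)^N\le C_*\Theta(N)\le\big(C_*\Theta(n)\big)^{N/n}.\tag{B.2}$$

### B.2 The estimate at that size

Let $L=\eta^{-1}\log(1/\gamma)$, and let $n$ be a power of two with $L\le\mu n\le2L$. Then $n\le\gamma^{-C}$. Define $\mathcal R$ as in Section A.2, but with $K=C_0\sqrt L$, so that $K/r=C_0\sqrt\eta$. Put $\epsilon=C_1\sqrt\eta$ and $b=(1-\epsilon)\omega$. We choose first $C_0$ large, then $C_1$ large, and then $\eta_0$ small. Note that $\mu/2\le\omega\le\mu$.

**Lemma B.1**

If all sides of $\mathbf n$ are $n$ or $2n$, and $n_i=n$, then $\delta_i(\mathbf n)\le\gamma^{-C}e^{-bn}$.

*Proof.* Call direction $i$ time. For $0\le s\le1$ let $\Psi_s=\frac12(A,H_0A)+s\mathcal R$. By (A.8), $\Psi_s''\ge H_0/2$. Let $\tilde\delta(s)$ be the quantity $\delta_i(\mathbf n)$ computed with this action.

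*Step 1: large fields.* On the event that all $|\zeta_x|\le K$, the original integrand equals $e^{-\Psi_1}$. This holds up to a constant factor per link, which cancels in $\delta_i$. The complementary event has probability at most $\gamma^{-C}e^{-cK^2}$ in both measures, on both tori. For $\nu$ this follows from (A.3). For $\Psi_1$ it follows from concentration, since $\zeta_x$ has mean zero by the global $SO(3)$ symmetry. For large $C_0$ we obtain

$$|\delta_i(\mathbf n)-\tilde\delta(1)|\le e^{-\omega n}.$$

*Step 2: the free action.* For each momentum and isospin index, $H_0$ has the eigenvalue $\mu^2$ once and $\hat p^2+\mu^2$ three times. For spatial momentum $\mathbf p$ define $E(\mathbf p)\ge\omega$ by $2\cosh E-2=\hat{\mathbf p}^2+\mu^2$. The product of $\hat p^2+\mu^2$ over the $n$ temporal momenta is $e^{nE}(1-e^{-nE})^2$. Hence

$$\tilde\delta(0)=9\sum_{\mathbf p}\log\frac{1+e^{-nE}}{1-e^{-nE}}\le Cn^3e^{-\omega n}.$$

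*Step 3: a weighted bound.* We use exponential weights, as in [21]. On the doubled torus let $w$ be $b$ times the distance from a fixed time slice, evaluated at the midpoints of links. Let $y$ be a link field. For a temporal plaquette, write $y_\pm$ for its two spatial links and orient it so that $dy$ contains $y_+-y_-$. Its contribution to $(d\,e^wy,d\,e^{-w}y)$ is

$$\big|dy+(\cosh\tfrac b2-1)(y_+-y_-)\big|^2-\sinh^2\tfrac b2\,|y_++y_-|^2\ \ge\ \tfrac12|dy|^2-2\sinh^2\tfrac b2\,\big(|y_+|^2+|y_-|^2\big).$$

Here we used the parallelogram law and $\cosh\frac b2-1\le\sinh\frac b2$. Spatial plaquettes are unaffected by the weight. Since $4\sinh^2\frac b2\le(1-\epsilon)\mu^2$, summation gives

$$(e^wy,H_0e^{-w}y)\ge\epsilon\,(y,H_0y).$$

Since $b\le\mu$, we also have $|\zeta_x(e^{\pm w}y)|\le Ce^{\pm w(x)}|\zeta_x(y)|$. By (A.8), $|(e^wy,\mathcal R''e^{-w}y)|\le C\sqrt\eta\,(y,H_0y)$. For large $C_1$ it follows that

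$$(e^wy,\Psi_s''e^{-w}y)\ge\tfrac12\epsilon\mu^2|y|^2\ge\gamma|y|^2.\tag{B.3}$$

The same bound holds with $w=0$.

*Step 4: the interaction.* Let $\pi$ be the measure of $\Psi_s$ on the doubled torus. Let $\pi'$ be the measure on the original torus, with configurations extended periodically. Then $\tilde\delta'(s)=\pi(\mathcal R)-\pi'(\mathcal R)$, with $\mathcal R$ evaluated on the doubled torus.

Let $\alpha$ label a link of the doubled torus together with an isospin index, and let $\bar\alpha$ be its translate by $n$ in time. Consider the Langevin process $A(\tau)$ with generator $\mathcal L=\sum_\alpha(\partial_\alpha^2-\partial_\alpha\Psi_s\,\partial_\alpha)$ and semigroup $P_\tau$.

On periodic configurations, the generator for the original torus acts as $\mathcal L+\sum_\alpha\partial_\alpha\partial_{\bar\alpha}$, and $\pi'$ is invariant for it. Apply this to $P_\tau\mathcal R$, which tends to $\pi(\mathcal R)$ by uniform convexity. Integration over $\tau$ gives

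$$\tilde\delta'(s)=-\int_0^\infty\sum_\alpha\pi'\big(\partial_\alpha\partial_{\bar\alpha}P_\tau\mathcal R\big)\,d\tau.\tag{B.4}$$

Let $j_\alpha=\partial_\alpha A(\tau)$ and $q=\partial_\alpha\partial_{\bar\alpha}A(\tau)$ be derivatives with respect to the initial data. They obey

$$\dot j_\alpha=-\Psi_s''j_\alpha,\qquad \dot q=-\Psi_s''q-s\mathcal R'''(j_\alpha,j_{\bar\alpha},\cdot),\qquad q(0)=0.$$

Center the weight $w_\alpha$ at the time of the base point of $\alpha$. Then (B.3) gives $|e^{w_\alpha}j_\alpha|\le2e^{-\gamma\tau}$.

The time circle has length $2n$, so $w_\alpha+w_{\bar\alpha}=bn$. Each term of $\mathcal R$ involves one cube and has bounded second and third derivatives. Therefore

$$|\mathcal R''(j_\alpha,j_{\bar\alpha})|+|\mathcal R'''(j_\alpha,j_{\bar\alpha},\cdot)|\le Ce^{-bn-2\gamma\tau},\qquad |q|\le C\gamma^{-1}e^{-bn-\gamma\tau}.$$

Finally, $\partial_\alpha\partial_{\bar\alpha}P_\tau\mathcal R$ is the noise average of $\mathcal R''(j_\alpha,j_{\bar\alpha})+(\nabla\mathcal R,q)$, and $|\nabla\mathcal R|\le\gamma^{-C}$. By (B.4), $|\tilde\delta'(s)|\le\gamma^{-C}e^{-bn}$. With Steps 1 and 2 this proves the lemma. ∎

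The quantity $\Theta(n)$ is bounded by a sum of four such $\delta_i$. Our choice of $n$ gives $\gamma^{-C}\le e^{2C\eta\omega n}$. Thus $C_*\Theta(n)\le e^{-(1-C\sqrt\eta)\omega n}$, and (B.2) proves the lower bound in (5.1).

### B.3 The upper bound

Fix a nonzero smooth function $\psi$ of compact support on $\mathbb R^3$, and let $\ell=\eta^{-1/7}/\mu$. In the time slice $0$ put

$$h=d^*\big(\psi(\mathbf x/\ell)\,dx^1\wedge dx^2\big),\qquad O=(h,\mu W^1).$$

Let $\Gamma(\tau)$ be the correlation of $O$ with its translate by $\tau$ in time. Since $d^*h=0$, its tree level value is

$$\Gamma_0(\tau)=\mu^2\int\frac{d^3p}{(2\pi)^3}\,|\hat h(\mathbf p)|^2\,\frac{e^{-E\tau}}{2\sinh E}.$$

Take $\tau=\lceil1/\mu\rceil$. We have $0\le E-\omega\le|\mathbf p|^2/\mu$, and the mean of $|\mathbf p|^2$ with weight $|\hat h|^2$ is $O(\ell^{-2})$. It follows that

$$\Gamma_0(0)\ge c\mu\|h\|_2^2,\qquad \Gamma_0(\tau)\ge\big(1-C(\mu\ell)^{-2}\big)e^{-\omega\tau}\Gamma_0(0).$$

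The Schwarz inequality gives $\mu^2\|h\|_1\le C(\mu\ell)^{3/2}\Gamma_0(0)^{1/2}$.

Apply Theorem 3.1 to $h$, and to the sum and difference of $h$ and its translate. For large $N$, the functions $\Gamma$ and $\Gamma_0$ differ at times $0$ and $\tau$ by at most $C\sqrt\eta\,(\mu\ell)^{3/2}\Gamma_0(0)$. Both relative errors are of order $\eta^{2/7}$, so

$$\Gamma(\tau)\ge(1-C\eta^{2/7})\,e^{-\omega\tau}\,\Gamma(0).\tag{B.5}$$

Now normalize $\lambda_0=1$ and write

$$\Gamma(\tau)=\frac1{{\rm Tr}\,\mathcal T^N}\sum_{i,j}\lambda_i^{N-\tau}\lambda_j^\tau|O_{ij}|^2.$$

The vacuum is $SO(3)$ invariant, so $O_{00}=0$. The terms with $i=0$ therefore sum to at most $\lambda_1^\tau\Gamma(0)$.

The other terms sum to at most $\lambda_1^{N/2-\tau}\,{\rm Tr}(\mathcal T^{N/2}O^2)$. By (B.1) and the monotonicity of $f$, ${\rm Tr}\,\mathcal T^{N/2}\le e^{C\Theta(N/2)}$. Together with (A.4), this bounds ${\rm Tr}(\mathcal T^{N/2}O^2)$ uniformly in $N$. By the lower bound on the gap, these terms vanish as $N\to\infty$.

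Comparison with (B.5) gives $\lambda_1^\tau\ge(1-C\eta^{2/7})e^{-\omega\tau}$ for large $N$. Since $\omega\tau\ge1/2$, this is the upper bound in (5.1). ∎
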